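\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tsp}{\textsc{Tsp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An Approximation Scheme for the Traveling Salesman Problem\\
in the Plane Under Powers of Euclidean Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem \tsp$(d,\alpha)$, a salesman has to visit each of $n$ points in
$\R^d$ exactly once, and a step from $p$ to $q$ costs $|pq|^\alpha$. De Berg,
van Nijnatten, Sitters, Woeginger and Wolff approximated \tsp$(2,2)$ within a
factor of~5, and an algorithm of M\"omke achieves~4.5. We show that
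\tsp$(2,\alpha)$ has a polynomial-time approximation scheme for every
$\alpha\ge1$. For fixed $\alpha$, the scheme takes
$2^{\mathrm{poly}(1/\eps)}n^{O(1)}$ time deterministically and
$2^{\mathrm{poly}(1/\eps)}n\log^{O(1)}n$ time with randomization.

The scheme also covers the variant Rev-\tsp$(2,\alpha)$, in which points may be
visited repeatedly. This settles the open range $1<\alpha<2$ and gives, for that
variant, a running time independent of~$\alpha$. Together with earlier work, our
results determine all pairs $(d,\alpha)$ for which either problem has an
approximation scheme.
\end{abstract}

\section{Introduction}

The energy needed to send a radio signal grows like a power of the distance it
has to cover. Passing a token around a wireless network therefore leads to a
traveling salesman problem with an unusual cost function, as observed by Funke et
al.~\cite{FLLN}. We are given a set $P$ of $n$ points in $\R^d$, the
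\emph{cities}, and an exponent $\alpha>0$. The edge $pq$ has weight
$|pq|^\alpha$, where $|pq|$ is its Euclidean length. We use the problem names of
de Berg et al.~\cite{BNSWW}.
\begin{itemize}
\item \tsp$(d,\alpha)$ asks for a minimum-weight closed tour in which each city
occurs \emph{exactly} once.
\item Rev-\tsp$(d,\alpha)$ asks for a minimum-weight closed tour through the
cities in which each city occurs \emph{at least} once.
\end{itemize}
This paper is about the plane, $d=2$, and about exponents $\alpha\ge1$.

\paragraph{\em Obstacles to an approximation scheme}
For $\alpha=1$, polynomial-time approximation schemes (PTASs) are due to
Arora~\cite{Arora} and Mitchell~\cite{Mitchell}. Two things go wrong for
$\alpha>1$. First, a densely sampled curve can be traversed almost for free, so a
patch along a dissection line can cost far more than the whole tour. Such curves
can simulate any weighted planar graph, and in $\R^3$ they make both problems
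APX-hard~\cite{BNSWW}. A PTAS must therefore exploit planarity, although optimal
tours may cross themselves. Second, skipping a city can raise the weight of a
tour. Already for equally spaced collinear cities, forbidding revisits costs a
factor close to $2^{\alpha-1}$. So a good tour with revisits does not immediately
give a good tour without them.

\paragraph{\em Earlier work and new results}
The weights $|\cdot|^\alpha$ obey the triangle inequality up to the factor
$\beta=2^{\alpha-1}$. Algorithms for such weights were developed by Andreae and
Bandelt~\cite{AB}, Andreae~\cite{Andreae}, B\"ockenhauer et al.~\cite{BHKSU} and
Bender and Chekuri~\cite{BC}; the last of these has ratio $4\beta=2^{\alpha+1}$.
Funke et al.~\cite{FLLN} obtained the ratio $2\cdot3^{\alpha-1}$. De Berg et
al.~\cite{BNSWW} used the geometry of the plane to reach
$3^{\alpha-1}+\sqrt6^{\,\alpha}\!/3$ for \tsp$(2,\alpha)$ with $\alpha\ge2$,
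which is $5$ for $\alpha=2$. Later, M\"omke~\cite{Moemke} achieved
$3(\beta+\beta^2)/4$. His ratio of $4.5$ is the best we know of for \tsp$(2,2)$,
and we know of no PTAS for \tsp$(2,\alpha)$ for any $\alpha>1$. For
Rev-\tsp$(2,\alpha)$, de Berg et al.\ gave a PTAS when $\alpha\ge2$. They asked
about $1<\alpha<2$, and about a scheme whose running time does not depend
on~$\alpha$.

Our main result, Theorem~\ref{thm:main}, is a $(1+\eps)$-approximation for both
\tsp$(2,\alpha)$ and Rev-\tsp$(2,\alpha)$, for all $\alpha\ge1$ and
$0<\eps\le1$. It runs in $2^Kn^{O(1)}$ time, where $K=(2\alpha/\eps)^{O(\alpha^2)}$,
and a randomized version runs in $2^Kn\log^{O(1)}n$ time. Both problems are
NP-hard~\cite{BNSWW}, so the ratio is the best one can hope for. In
Section~\ref{sec:consequences} we deduce that the two questions of de Berg et al.\
have positive answers, and we complete the classification of the pairs
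$(d,\alpha)$.

\paragraph{\em The connection to planar graphs}
In Section~\ref{sec:tolls} we allow revisits, but charge a \emph{toll} for every
visit, depending on the distance to the nearest few cities. The tolls are high
enough to pay for the removal of all revisits, yet their sum is bounded by a
constant times the optimum. We then solve the problem with tolls in the framework
that Klein~\cite{Klein} designed for planar graphs: find a light spanner, contract
a small part of it to get bounded treewidth, and apply dynamic programming. Our
spanner, built in Section~\ref{sec:spanner}, is not planar. However, the tolls at
all its crossing points again sum to at most a constant times the optimum. In
Section~\ref{sec:ptas} we show that this is enough.

Several ingredients are borrowed. Adding vertex weights to all incident edges is
a folklore way of making a TSP instance metric. Light spanners were brought to the
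TSP by Arora et al.~\cite{AGKKW} and by Rao and Smith~\cite{RS}. We adapt the cone
routing of Clarkson~\cite{Clarkson} and of Keil and Gutwin~\cite{KG}. We use
Chew's triangle Delaunay graphs~\cite{Chew}, whose link to cone graphs is due to
Bonichon et al.~\cite{BGHI}, and we prune edges in the spirit of Arya and
Smid~\cite{AS}. Kisfaludi-Bak and Marx~\cite{KM} recently carried Klein's
framework over to a different non-planar setting, unweighted intersection graphs
of similarly sized fat objects, also by way of an auxiliary planar graph.

\section{Trading Revisits for Tolls}
\label{sec:tolls}

This section reduces both problems to one in which the salesman may stop anywhere
and as often as he likes. Fix $\alpha\ge1$, $0<\eps\le1$ and a set $P$ of $n\ge5$
cities in the plane. We treat \tsp\ and Rev-\tsp\ together. A \emph{tour} is a
feasible solution of the problem at hand, and $\opt$ is the minimum weight of a
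tour. Running times refer to a real RAM that can evaluate powers.

A \emph{walk} is a cyclic sequence of points of the plane, its \emph{stops}, in
which every city occurs. Stops may repeat and need not be cities. The weight
$w(W)$ of a walk $W$ is the sum of $|xy|^\alpha$ over consecutive stops $x,y$. We
write $\|W\|=w(W)^{1/\alpha}$. By Minkowski's inequality,
\begin{equation}\label{eq:move}
\text{moving the stops by distances $d_1,d_2,\dots$ changes $\|W\|$ by at most }
2\Big(\sum\nolimits_i d_i^\alpha\Big)^{1/\alpha}.
\end{equation}
The first lemma uses the angle argument that bounds degrees in Euclidean minimum
spanning trees.

\begin{lemma}\label{lem:six}
Given six stops of a walk at the same point $z$, we can delete one of them and
reorder the remaining stops of the walk without increasing its weight.
\end{lemma}
\begin{proof}
If one of the six is followed by another stop at $z$, delete it. Otherwise two of
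them, $z'$ and $z''$, have successors $a$ and $b$ with $\angle azb\le\pi/3$, so
$|ab|\le\max\{|za|,|zb|\}$. Replace $(z',a,\dots,u,z'',b,\dots)$ by
$(z',u,\dots,a,b,\dots)$, reversing the part from $a$ to $u$. The net effect is to
trade the edges $za$ and $zb$ for $ab$.
\end{proof}

Let $k=5$ for \tsp\ and $k=1$ for Rev-\tsp. For $x\in\R^2$, let $N(x)$ be a set of
$k$ cities nearest to~$x$; it contains $x$ if $x$ is a city. Let $r(x)$ be the
largest distance from $x$ to a city in $N(x)$. The function $r$ is 1-Lipschitz.
For Rev-\tsp\ it vanishes on~$P$. For \tsp, $r(p)$ is at most the total length of
the four edges that follow $p$ in an optimal tour. In both cases Minkowski's
inequality gives
\begin{equation}\label{eq:sumr}
\sum_{p\in P}r(p)^\alpha\le4^\alpha\,\opt .
\end{equation}
In a walk $W$, declare one stop at each city \emph{regular} and all other stops
\emph{surplus}. Put
\[
\sigma(W)=\Big(\sum_{x\text{ surplus}}r(x)^\alpha\Big)^{1/\alpha}.
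\]

\begin{lemma}\label{lem:repair}
Every walk $W$ can be turned into a tour $H$ with $\|H\|\le\|W\|+24\,\sigma(W)$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma(W)$. For Rev-\tsp, move each surplus stop to a nearest city
and apply~\eqref{eq:move}.

For \tsp\ we use a Vitali-type selection. Scan the surplus stops $x$ by
nondecreasing $r(x)$. If $N(x)$ meets $N(z)$ for a hub $z$ chosen earlier, assign
$x$ to such a hub; then $|xz|\le r(x)+r(z)\le2r(x)$. Otherwise make $x$ a
\emph{hub} and assign it to itself. The sets $N(z)$ of the hubs are pairwise
disjoint. Assign to each hub $z$ also the five regular stops at the cities of
$N(z)$. Now proceed in three steps.
\begin{enumerate}
\item Move every assigned stop to its hub. Since hubs are surplus stops,
\eqref{eq:move} shows that the norm grows by at most
$2(2^\alpha+5)^{1/\alpha}\sigma\le14\sigma$.
\item Each hub has at least six stops assigned to it. Apply Lemma~\ref{lem:six} to
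them until exactly five remain.
\item For each hub $z$, move these five stops to the five cities of $N(z)$. The
norm grows by at most $2\cdot5^{1/\alpha}\sigma\le10\sigma$.
\end{enumerate}
Every stop is now a city, and every city occurs exactly once.
\end{proof}

We fix the parameters
\[
\lambda=\frac{96\alpha}{\eps}\qquad\text{and}\qquad
\gamma=\frac{\eps}{9(4\lambda)^\alpha},
\]
and let $\tau(x)=\lambda r(x)$. We call $\tau(x)^\alpha$ the \emph{toll} at $x$.
The \emph{cost} of an edge between distinct points $x,y\in\R^2$ is
\[
c(xy)=|xy|^\alpha+\tau(x)^\alpha+\tau(y)^\alpha .
\]
The cost of a graph, or of a walk whose consecutive stops are distinct, is the sum
of its edge costs. Let $\opt_c$ be the minimum cost of such a walk all of whose
stops are cities. With $\Phi=2\sum_{p\in P}\tau(p)^\alpha$ we have
\begin{equation}\label{eq:cost}
c(W)=w(W)+2\big(\lambda\,\sigma(W)\big)^\alpha+\Phi .
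\end{equation}
An optimal tour has $\sigma=0$, and hence $\Phi\le\opt_c\le\opt+\Phi$.

\begin{corollary}\label{cor:tolls}
If $c(W)\le(1+\gamma)\opt_c$, then the tour $H$ of Lemma~\ref{lem:repair} has
weight at most $(1+\eps)\opt$.
\end{corollary}
\begin{proof}
By~\eqref{eq:sumr} we have $\opt+\Phi\le3(4\lambda)^\alpha\opt$.
So~\eqref{eq:cost} yields
\[
w(W)+2\big(\lambda\,\sigma(W)\big)^\alpha\le\opt+\gamma(\opt+\Phi)\le(1+\eps/3)\opt .
\]
Thus both $\|W\|$ and $\lambda\sigma(W)$ are at most
$((1+\eps/3)\opt)^{1/\alpha}$, and
\[
w(H)\le(1+24/\lambda)^\alpha(1+\eps/3)\opt\le e^{\eps/4}(1+\eps/3)\opt\le(1+\eps)\opt.
\qedhere
\]
\end{proof}

\section{A Light Spanner with Cheap Crossings}
\label{sec:spanner}

We now construct a straight-line graph $G$ on $P$ with three properties: it is
cheap, it nearly preserves shortest paths under $c$, and its crossing points have
small total toll. Let $\theta=1/\lceil200\alpha/\gamma\rceil$. From here on, $K$
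denotes a quantity bounded by $(2\alpha/\eps)^{O(\alpha^2)}$, not necessarily the
same at each occurrence. In particular, $(\lambda/\theta)^{O(\alpha)}\le K$.

Put $\ell(xy)=c(xy)^{1/\alpha}$ for $x\ne y$, and $\ell(xx)=0$. By Minkowski's
inequality, $\ell$ is a metric. We often use that $\tau$ is $\lambda$-Lipschitz
and that, for $x\ne y$,
\[
\max\{|xy|,\tau(x),\tau(y)\}\le\ell(xy)\le|xy|+\tau(x)+\tau(y).
\]
Disks, and distances without further qualification, are Euclidean.

\begin{lemma}\label{lem:classes}
Let $0<s\le R$. The cities in a disk of radius $R$ can be partitioned into
$O((\lambda R/s)^2)$ classes of $\ell$-diameter at most~$s$.
\end{lemma}
\begin{proof}
Cover the disk by $O((\lambda R/s)^2)$ grid squares of diameter $s/(3\lambda)$. If
a square holds at least five of the cities, each of them has $\tau\le s/3$, and
they form one class. All other cities form singleton classes.
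\end{proof}

Divide the directions into $m=6/\theta$ cones of equal angle
$2\pi/m\in[\theta,1.1\theta]$. Cutting the $i$th cone perpendicularly to its axis
gives an isosceles triangle $\Delta_i$, all of whose angles lie in
$[\theta,\pi/2]$. Throughout this section we assume that $P$ is in \emph{general
position}:
\begin{itemize}
\item no line through two cities is parallel to a side of some $\Delta_i$;
\item no three cities are collinear;
\item no three segments spanned by cities have a common interior point.
\end{itemize}
Lemma~\ref{lem:perturb} will remove this assumption.

Write the positive homothets of $\Delta_i$ as $\{x:f_j(x)\le a_j,\ j=1,2,3\}$,
with fixed linear functions $f_1,f_2,f_3$. For distinct cities $p,q$, the smallest
such homothet containing both, $T_i(p,q)$, has $a_j=\max\{f_j(p),f_j(q)\}$. One of
$p,q$ is a corner of $T_i(p,q)$, the other lies inside the opposite side, and no
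further city lies on the boundary. The diameter of $T_i(p,q)$ is at most
$|pq|/\sin\theta\le2|pq|/\theta$. The \emph{triangle Delaunay graph} $D_i$ joins
$p$ and $q$ if $T_i(p,q)$ contains no other city. Parts (a) and (b) of the next
lemma are standard~\cite{Chew,BGHI}; we include the short proofs.

\begin{lemma}\label{lem:delaunay}
(a) No two edges of $D_i$ cross.
(b) Any two cities $p,q$ are joined in $D_i$ by a path inside $T_i(p,q)$.
(c) The graph $D_i$ has a spanning tree of cost at most $K\cdot\opt_c$.
\end{lemma}
\begin{proof}
(a) Take edges $pq$ and $p'q'$ with four distinct ends, and let $a_j$ and $a_j'$
describe their triangles. Exchanging the edges if necessary, we have $a_j>a_j'$
for at most one~$j$. Both $p$ and $q$ lie outside $T_i(p',q')$, so both violate
$f_j\le a_j'$ for this~$j$. Hence the segment $pq$ misses $T_i(p',q')$, which
contains $p'q'$.

(b) If $T_i(p,q)$ contains another city $y$, then $y$ is an interior point, so
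$T_i(p,y)$ and $T_i(y,q)$ are proper subsets of $T_i(p,q)$. Use induction on the
size of the triangle.

(c) The vertices of the path in (b) lie within $R=2|pq|/\theta$ of $p$. So each of
its edges has $\ell$-length at most
$2R+2\tau(p)+2\lambda R\le10\lambda\,\ell(pq)/\theta$. Let
$\kappa=(10\lambda/\theta)^\alpha$. For every $s$, the edges of $D_i$ of cost at
most $\kappa s$ then form no more components than all pairs of cities of cost at
most~$s$. The cost of a minimum spanning tree is $\int_0^\infty(\nu(s)-1)\,ds$,
where $\nu(s)$ counts the components formed by the edges of cost at most~$s$.
Hence the minimum spanning tree of $D_i$ costs at most $\kappa$ times that of the
complete graph, which costs at most $\opt_c$.
\end{proof}

We apply the following result to each $D_i$.

\begin{theorem}[Alth\"ofer et al.~\cite{ADDJS}; linear time by Klein~\cite{Klein}]
\label{thm:planarspanner}
Let $0<\theta\le1$. In a connected planar graph with nonnegative edge costs, one
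can find in linear time a spanning subgraph that preserves all shortest-path
distances up to a factor of $1+\theta$ and costs $O(1/\theta)$ times as much as a
minimum spanning tree.
\end{theorem}

Let $F_i$ be this subgraph of $D_i$. Then $\sum_ic(F_i)\le K\cdot\opt_c$. The
graphs $F_i$ alone do not suffice, because a cheap path may have to jump over
cities with high tolls. We add edges for that purpose.

If $q$ lies in the $i$th cone with apex $p$, write $\Delta(p,q)=T_i(p,q)$. This
triangle has apex $p$ and diameter at most $2|pq|$. The \emph{height} of a point in
the cone is the distance from $p$ to its projection on the axis. An ordered pair
$(p,q)$ of distinct cities is
\begin{itemize}
\item \emph{direct} if $\tau(y)>\theta|py|$ for every city $y$ in the interior of
$\Delta(p,q)$;
\item \emph{anchored} if it is direct and some city $z$ in the closed triangle
$\Delta(p,q)$, an \emph{anchor}, has $\tau(z)\ge\theta^2\ell(pq)/2$.
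\end{itemize}
An edge $p'q'$ \emph{shadows} an edge $pq$ if, for a suitable naming of the ends,
$\ell(pp')$ and $\ell(qq')$ are both at most $\theta\,\ell(pq)$. In that case
$|\ell(p'q')-\ell(pq)|\le2\theta\,\ell(pq)$.

The \emph{candidates} are the edges of $F_1,\dots,F_m$ and the edges $pq$ with
$(p,q)$ anchored. We scan them in any order and add a candidate to $G$ unless an
edge already in $G$ shadows it. Every edge shadows itself, so in the end every
candidate is shadowed by an edge of~$G$.

\begin{lemma}\label{lem:packing}
Let $0<s\le R$. At most $O((\lambda R/(\theta s))^4)$ edges $e$ of $G$ with
$\ell(e)\ge s$ have both ends in a given disk of radius~$R$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:classes} to get classes of $\ell$-diameter at most $\theta s$.
If two such edges joined the same pair of classes, the earlier one would shadow
the later one.
\end{proof}

\begin{lemma}\label{lem:light}
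$c(G)\le K\cdot\opt_c$.
\end{lemma}
\begin{proof}
Only the anchored edges remain to be bounded. If $z$ is an anchor of $(p,q)$, then
$\tau(z)\le\tau(p)+2\lambda|pq|\le3\lambda\,\ell(pq)$. Thus
\[
\tau(z)/(3\lambda)\le\ell(pq)\le2\tau(z)/\theta^2 ,
\]
and $p$ and $q$ lie within $4\tau(z)/\theta^2$ of~$z$. By Lemma~\ref{lem:packing},
$z$ is an anchor of at most $K$ edges of $G$, and each of them costs at most
$K\tau(z)^\alpha$. Summing over $z$ gives at most $K\Phi\le K\cdot\opt_c$.
\end{proof}

\begin{lemma}\label{lem:stretch}
Any two distinct cities $p,q$ are joined in $G$ by a path of cost at most
$(1+\gamma/4)\,c(pq)$.
\end{lemma}
\begin{proof}
We use induction on $c(pq)$ and build a route from $p$ to $q$ in four steps.

\smallskip\noindent
\textbf{Step 1: a path of direct pairs.}
Start at $x=p$. If $(x,q)$ is direct, go to $q$ and stop. Otherwise go to the
lowest city $y$ in the interior of $\Delta(x,q)$ with $\tau(y)\le\theta|xy|$, and
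continue from there. The pair $(x,y)$ is direct by the choice of~$y$. Let $y'$ be
the point of the segment $xq$ at the height of~$y$. Then $|yy'|\le2\theta|xy|$,
and so
\[
|yq|\le|yy'|+|xq|-|xy'|\le|xq|-|xy|+2|yy'|\le|xq|-(1-4\theta)|xy| .
\]
Hence we reach $q$ along a path of Euclidean length $L\le|pq|/(1-4\theta)$. The
values of $\tau$ at its inner vertices sum to at most $\theta L$. As $\alpha\ge1$,
the path costs at most
\[
\tau(p)^\alpha+\tau(q)^\alpha+(L+2\theta L)^\alpha\le(1+12\theta)^\alpha c(pq).
\]

In the remaining steps we may \emph{bypass} an edge $uv$ via an edge $u'v'$ that
shadows it, that is, replace $uv$ by $uu',u'v',v'v$. We call $uu'$ and $v'v$
\emph{gaps}, omit them if their ends coincide, and count their cost twice. With
this accounting a bypass multiplies the cost of the edge by at most
$(1+2\theta)^\alpha+4\theta^\alpha\le(1+6\theta)^\alpha$. Gaps are left alone until
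the end.

\smallskip\noindent
\textbf{Step 2: pairs that are not anchored.}
Let $(u,v)$ be a direct pair of the path that is not anchored, with
$\Delta(u,v)=T_i(u,v)$. By Lemma~\ref{lem:delaunay}(b), $v$ has a neighbor $y$ in
$D_i$ that lies in $\Delta(u,v)$. We claim that $yv$ shadows $uv$. This is clear if
$y=u$. Otherwise $y$ is an interior point. Neither $u$ nor $y$ is an anchor, so
$\tau(u),\tau(y)<\theta^2\ell(uv)/2$. Directness gives
$|uy|<\tau(y)/\theta<\theta\,\ell(uv)/2$. Thus
$\ell(uy)\le(\theta/2+\theta^2)\ell(uv)\le\theta\,\ell(uv)$, as claimed. We bypass
$uv$ via $yv$.

\smallskip\noindent
\textbf{Step 3: Delaunay edges.}
Replace each edge $yv\in D_i$ obtained in Step~2 by a path in $F_i$. This loses a
factor of at most $1+\theta$. Apart from gaps, the route now consists of
candidates.

\smallskip\noindent
\textbf{Step 4: candidates.}
Bypass each candidate via an edge of $G$ that shadows it.

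\smallskip
The route now consists of gaps and edges of $G$. With gaps counted twice, its cost
is at most
\[
(1+12\theta)^\alpha(1+6\theta)^{2\alpha}(1+\theta)\,c(pq)
\le e^{25\alpha\theta}c(pq)\le(1+\gamma/4)\,c(pq)<2c(pq).
\]
So every gap $g$ has $c(g)<c(pq)$. By induction, it can be replaced by a path in
$G$ of cost at most $2c(g)$, which is the amount we have counted for it.
\end{proof}

Let $X$ be the set of points in which two edges of $G$ cross. A short edge can
cross a long one only near an end of the latter, and this keeps the tolls in $X$
under control.

\begin{lemma}\label{lem:crossings}
For every $s>0$, each edge of $G$ is crossed by at most $K$ edges $f$ of $G$ with
$s<\ell(f)\le2s$. Moreover, $\sum_{x\in X}\tau(x)^\alpha\le K\cdot\opt_c$.
\end{lemma}
\begin{proof}
Every candidate $e$ can be written as $pq$ such that some triangle $T=T_i(p,q)$
has $p$ as a corner, and every city $y$ in the interior of $T$ has
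$\tau(y)>\theta|py|$. For an anchored pair this holds by directness, and for an
edge of $F_i$ there is no such city. Let $f$ cross $e$ in the point $x$, which lies
in the interior of~$T$. We claim that
\begin{equation}\label{eq:near}
\min\{|xp|,|xq|\}\le4\ell(f)/\theta^2 .
\end{equation}

\smallskip\noindent
\textbf{Case I:} an end $u$ of $f$ lies in $T$.

Since $u\ne p,q$, it is an interior point of $T$. So
$|xp|\le|xu|+|up|\le\ell(f)+\tau(u)/\theta\le2\ell(f)/\theta$.

\smallskip\noindent
\textbf{Case II:} both ends of $f$ lie outside $T$.

Then $f\cap T$ is a chord $ab$ through $x$ that connects two sides of $T$. Let $o$
be their common corner. The angle at $o$ lies in $[\theta,\pi/2]$, so the law of
sines gives
\[
|ox|\le\max\{|oa|,|ob|\}\le|ab|/\sin\theta\le2\ell(f)/\theta .
\]
If $o=p$ we are done. Otherwise $o$ and $q$ both lie on the side opposite to~$p$.
By the exterior angle theorem, both angles between this side and $pq$ are at least
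$\theta$. Hence $|xq|\sin\theta\le|ox|$, and~\eqref{eq:near} follows.

\smallskip
By~\eqref{eq:near}, a crossing edge $f$ with $s<\ell(f)\le2s$ lies in the disk of
radius $10s/\theta^2$ around $p$ or in that around $q$. Lemma~\ref{lem:packing} now
gives the first assertion.

For the second, charge each $x\in X$ to the edge $e$ through $x$ with the larger
$\ell$-length, breaking ties arbitrarily. Let $f$ be the other edge and $u$ an end
of~$f$. Then $\tau(x)\le\tau(u)+\lambda|ux|\le2\lambda\,\ell(f)$. So the tolls
charged to $e$ sum to at most
$\sum_{j\ge0}K\,(2\lambda\,2^{-j}\ell(e))^\alpha\le K\,c(e)$. Now apply
Lemma~\ref{lem:light}.
\end{proof}

\section{A $(1+\eps)$-Approximation for \tsp$(2,\alpha)$ with $\alpha\ge1$}
\label{sec:ptas}

It remains to find a nearly cheapest walk with the help of $G$. Our tool is the
contraction decomposition of planar graphs.

\begin{theorem}[Klein~\cite{Klein}; see also Demaine et al.~\cite{DHM}]
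\label{thm:contract}
Given a planar graph with nonnegative edge costs and an integer $t\ge2$, one can
find in linear time an edge set $S$ that carries at most a $1/t$ fraction of the
total cost and whose contraction leaves a graph of treewidth $O(t)$.
\end{theorem}

The set $S$ is dual to the edges between the breadth-first layers $j$ and $j+1$ of
the dual graph, for all $j$ in the cheapest residue class modulo~$t$.

Let $G^\times$ be the plane graph obtained from $G$ by making every point of $X$ a
vertex of degree four. Its edges are segments, so their costs are defined. Since
$\alpha\ge1$,
\begin{equation}\label{eq:subdivide}
\text{subdividing an edge at a point $x$ raises its cost by at most }2\tau(x)^\alpha .
\end{equation}
With Lemmas~\ref{lem:light} and~\ref{lem:crossings} we get
$c(G^\times)\le c(G)+4\sum_{x\in X}\tau(x)^\alpha\le\Lambda\cdot\opt_c$ for an
explicit $\Lambda\le K$. We cannot afford to pay the toll at every crossing that a
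walk passes. We therefore keep as vertices only those crossings that take part in
the contraction.

\begin{lemma}\label{lem:walk}
Let $P$ be in general position. Given $G^\times$ and the values of $\tau$ at its
vertices, we can compute a walk $W$ with $c(W)\le(1+\gamma)\opt_c$ in time $2^K$
times the size of $G^\times$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:contract} to $G^\times$ with
$t=\lceil20\Lambda/\gamma\rceil\le K$. This gives a set $S$ with
$c(S)\le\gamma\,\opt_c/20$. Let $Y$ be the set of points of $X$ that are incident
to~$S$. Then $\sum_{y\in Y}\tau(y)^\alpha\le c(S)$. Let $G'$ arise from $G$ by
making only the points of $Y$ vertices of degree four, and give its edges the
costs~$c$. Every edge of $S$ is an edge of~$G'$.

\emph{The graph $G'/S$ has treewidth $O(t)$.} Each $x\in X\setminus Y$ is still a
vertex of its own in $G^\times/S$. Split it into two vertices of degree two, one
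for each edge of $G$ through~$x$. The result is a subdivision of $G'/S$. In a tree
decomposition of $G^\times/S$, replacing each such $x$ by its two copies at most
doubles the bags.

\emph{The graph $G'/S$ contains a cheap solution.} Call a vertex of $G'/S$ a
\emph{terminal} if it contains a city. By Lemma~\ref{lem:stretch}, $G$ contains a
walk of cost at most $(1+\gamma/4)\opt_c$. We may assume that it uses every edge at
most twice, since dropping two of three or more copies preserves connectivity and
degree parities. It then passes each point of $Y$ at most four times.
By~\eqref{eq:subdivide}, it becomes a walk in $G'$ at an extra cost of at most
$8c(S)$. Contracting $S$ gives a closed walk through all terminals of cost at most
$(1+\gamma/4)\opt_c+8c(S)$.

We compute a cheapest closed walk $B$ through all terminals of $G'/S$. For this we
find a tree decomposition of width $O(t)$~\cite{BDDFLP} and run the usual dynamic
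program. It gives every edge multiplicity $0$, $1$ or $2$. For each bag it records
which vertices are used, the parities of their degrees, and their partition into
components. This takes time $2^{O(t\log t)}$ times the size of the graph.

\emph{Lifting.} View $B$ as a multiset of edges of $G'$. Each vertex of $G'/S$
visited by $B$ corresponds to a component $C$ of the graph $(V(G'),S)$, and the
$B$-degrees in $C$ have an even sum. Take a spanning tree of $C$. Working from the
leaves, add each of its edges once or twice so that all degrees in $C$ become even.
After doing so for all these components, we have a connected Eulerian multigraph
that contains all cities. An Euler tour $W$ of it satisfies
\[
c(W)\le c(B)+2c(S)\le(1+\gamma/4)\opt_c+10\,c(S)\le(1+\gamma)\opt_c .\qedhere
\]
\end{proof}

Next we justify general position. The \emph{spread} of a point set is the ratio of
its largest to its smallest distance.

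\begin{lemma}\label{lem:perturb}
It suffices to find a $(1+\eps/2)$-approximation for point sets in general position
with spread $(Kn)^{O(1)}$. The reduction takes $(Kn)^{O(1)}$ time
deterministically. A randomized version takes $Kn\log^{O(1)}n$ time and succeeds
with probability at least $1-1/n$.
\end{lemma}
\begin{proof}
Let $b$ be the longer side of the bounding box of $P$. Every tour has an edge of
length at least $b/n$, so $\opt^{1/\alpha}\ge b/n$. We move each city by at most
$\xi=\eps b/(200\alpha n^2)$. By Lemma~\ref{lem:six}, we only need to consider tours
with at most $5n$ stops. By~\eqref{eq:move}, the norm of such a tour changes by at
most $10n\xi\le\delta\,\opt^{1/\alpha}$, where $\delta=\eps/(20\alpha)$. A
$(1+\eps/2)$-approximation for the new instance thus has weight at most
$(1+\eps/2)(1+2\delta)^\alpha\opt\le(1+\eps)\opt$ in the old one.

Take a grid of spacing $\xi/(2M)$, and offer each city an $M\times M$ block of grid
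points within distance $\xi$ of it. Place the cities one by one. To maintain general
position, with $m$ chosen for the accuracy $\eps/2$, the next city has to avoid
$O(mn+n^5)$ lines. These are the lines through a placed city that are parallel to a
side of some $\Delta_i$, pass through another placed city, or pass through a
crossing of two segments spanned by placed cities. A line contains at most $M$
points of the block. For a suitable $M=O(mn^7)$, at most a $1/n^2$ fraction of the
block is therefore forbidden. We can search for an allowed point, or pick a point at
random. In the end the cities are distinct grid points, which bounds the spread.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For all $\alpha\ge1$ and $0<\eps\le1$, a $(1+\eps)$-approximation for
\tsp$(2,\alpha)$, and for Rev-\tsp$(2,\alpha)$, can be computed deterministically in
$2^Kn^{O(1)}$ time, where $K=(2\alpha/\eps)^{O(\alpha^2)}$. A randomized algorithm
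computes one with probability at least $1-1/n$ in $2^Kn\log^{O(1)}n$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:perturb} and halve $\eps$. Construct $G$ and $G^\times$, compute
a walk by Lemma~\ref{lem:walk}, and turn it into a tour by Lemma~\ref{lem:repair}.
Corollary~\ref{cor:tolls} gives the approximation ratio, and all steps clearly take
$2^Kn^{O(1)}$ time.

We show that everything after Lemma~\ref{lem:perturb} can be done deterministically in
$2^Kn\log^{O(1)}n$ time. By the bound on the spread, the Euclidean distances and the
$\ell$-distances between cities fall into at most $K\log n$ \emph{scales}, that is,
intervals of the form $(s,2s]$. We use range trees, point location and plane sweep as
in~\cite{BCKO}.

\emph{Tolls.} The order-$k$ Voronoi diagram can be built in $O(n\log n)$
time~\cite{Lee}. Point location in it gives $N(x)$ and $\tau(x)$ for any $x$ in
$O(\log n)$ time.

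\emph{Candidates.} For each $i$, store the cities in a range tree on the coordinates
$f_1,f_2,f_3$ of $\Delta_i$. Consider a city $p$ and one of the three cones at $p$
that are translates of a corner of $\Delta_i$. In $\log^{O(1)}n$ time we can find the
next city in this cone, in the order given by the linear function of the opposite
side. The first cities in these cones give the edges of $D_i$, and
Theorem~\ref{thm:planarspanner} gives $F_i$. To find the direct pairs $(p,q)$ in the
$i$th cone, list its cities by height, up to and including the first $y$ with
$\tau(y)\le\theta|py|$. A running maximum of $\tau$ tells which pairs are anchored. A
city $y$ with $s<|py|\le2s$ and $\tau(y)>\theta|py|$ is a singleton in any partition
into classes of $\ell$-diameter at most $\theta s$. By Lemma~\ref{lem:classes}, we
therefore list at most $K$ cities per scale. In total there are at most $Kn\log n$
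candidates.

\emph{The graph $G$.} File each accepted edge $e'$ in a dictionary under
$j=\lfloor\log_2\ell(e')\rfloor$ and the cells containing its ends in the grid of
spacing $2^j$. By Lemma~\ref{lem:packing}, each key holds at most $K$ edges. An edge
that shadows a candidate $e$ has $\ell$-length within a factor of two of $\ell(e)$,
and its ends are within $\ell(e)$ of those of $e$. So $O(1)$ keys have to be inspected
per candidate.

\emph{Crossings.} By Lemma~\ref{lem:crossings}, each edge of $G$ has at most
$K\log n$ crossings. Thus $G^\times$ has size at most $Kn\log^2n$, and a plane sweep
constructs it with logarithmic overhead.

\emph{The tour.} Lemma~\ref{lem:walk} takes $2^Kn\log^2n$ time and returns a walk
with at most $Kn\log^2n$ stops. The hubs of Lemma~\ref{lem:repair} are found by
sorting. If the walk is kept in a balanced search tree that supports the reversal of
intervals, each application of Lemma~\ref{lem:six} takes logarithmic time.
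\end{proof}

The real RAM is only a convenience. Each geometric test involves a constant number of
points, and the spanner, contraction and dynamic programming steps tolerate costs that
are rounded with a small relative error. For fixed rational $\alpha$ and $\eps$ and
rational input, the scheme is therefore polynomial in the bit model as well.

\section{Consequences for \tsp\ and Rev-\tsp}
\label{sec:consequences}

We combine Theorem~\ref{thm:main} with known results. The first consequence answers
both questions that de Berg et al.~\cite{BNSWW} raised about Rev-\tsp.

\begin{corollary}\label{cor:rev}
Rev-\tsp$(2,\alpha)$ has a PTAS for all $\alpha\ge1$ whose running time
$2^{(2/\eps)^{O(1)}}n^{O(1)}$ does not depend on~$\alpha$.
\end{corollary}
\begin{proof}
For $1\le\alpha\le2$, the bound of Theorem~\ref{thm:main} is uniform in $\alpha$. For
$\alpha\ge2$, some optimal tour uses only edges of the Gabriel graph, which is
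planar~\cite{BNSWW}. Klein's scheme for edge-weighted planar graphs~\cite{Klein} then
takes $2^{O(1/\eps^2)}n$ time.
\end{proof}

Without revisits, no such uniformity is possible unless $\mathrm{P}=\mathrm{NP}$. The
reason is the reduction used in~\cite{BNSWW} for NP-hardness. By Itai et
al.~\cite{IPS}, it is NP-hard to decide whether $n$ points of $\mathbb{Z}^2$ have a
Hamiltonian cycle made of unit edges. If they do, then $\opt=n$, and otherwise
$\opt\ge n-1+2^{\alpha/2}$. Taking $\alpha=2\lceil\log_2n\rceil+2$ rules out even a
2-approximation for \tsp$(2,\alpha)$ in time polynomial in $n$ and $2^\alpha$. For
fixed $\alpha$, the same gap rules out a running time polynomial in $n$ and $1/\eps$.

The second consequence is a complete classification.

\begin{corollary}
Fix $d\ge2$ and $\alpha>0$. If $d=2$ or $\alpha\le1$, then \tsp$(d,\alpha)$ and
Rev-\tsp$(d,\alpha)$ have a PTAS, which is randomized for $\alpha<1$. In all other
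cases both problems are APX-hard.
\end{corollary}
\begin{proof}
For $\alpha\le1$, the weights form a metric of doubling dimension $O(d/\alpha)$, so
the two problems coincide. Arora's scheme~\cite{Arora} covers $\alpha=1$. For
$\alpha<1$, use the randomized PTAS of Bartal et al.~\cite{BGK} for metrics of bounded
doubling dimension. Theorem~\ref{thm:main} covers $d=2$ and $\alpha>1$. APX-hardness
for $d\ge3$ and $\alpha>1$ is due to de Berg et al.~\cite{BNSWW}.
\end{proof}

\section{Conclusions}

In the plane, powers of Euclidean distances can be handled to any desired accuracy,
with or without revisits. Our scheme is far from practical, and we have made no attempt
to optimize $K$. It would be interesting to know the right dependence on $\eps$ for
\tsp$(2,2)$, and whether the dependence on $n$ can be lowered to $O(n\log n)$.

For $d\ge3$ and $\alpha>1$ there is no PTAS unless $\mathrm{P}=\mathrm{NP}$, and the
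best possible ratio is unknown. The reduction of Section~\ref{sec:tolls} does not help
directly there: because of the offset $\Phi$, it needs a very accurate solution of the
problem with tolls. Can the ratio $4.5$ for \tsp$(3,2)$ be brought close to the ratios
known for the metric TSP?

\begin{thebibliography}{99}
\small

\bibitem{ADDJS} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput. Geom.}, 9:81--100, 1993.

\bibitem{Andreae} T.~Andreae.
On the traveling salesman problem restricted to inputs satisfying a relaxed triangle
inequality. \emph{Networks}, 38(2):59--67, 2001.

\bibitem{AB} T.~Andreae and H.-J.~Bandelt.
Performance guarantees for approximation algorithms depending on parametrized triangle
inequalities. \emph{SIAM J. Discrete Math.}, 8(1):1--16, 1995.

\bibitem{Arora} S.~Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and other
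geometric problems. \emph{J. ACM}, 45(5):753--782, 1998.

\bibitem{AGKKW} S.~Arora, M.~Grigni, D.~Karger, P.~Klein, and A.~Woloszyn.
A polynomial-time approximation scheme for weighted planar graph TSP.
In \emph{Proc. SODA}, pages 33--41, 1998.

\bibitem{AS} S.~Arya and M.~Smid.
Efficient construction of a bounded-degree spanner with low weight.
\emph{Algorithmica}, 17:33--54, 1997.

\bibitem{BGK} Y.~Bartal, L.-A.~Gottlieb, and R.~Krauthgamer.
The traveling salesman problem: low-dimensionality implies a polynomial time
approximation scheme. \emph{SIAM J. Comput.}, 45(4):1563--1581, 2016.

\bibitem{BC} M.~A.~Bender and C.~Chekuri.
Performance guarantees for the TSP with a parameterized triangle inequality.
\emph{Inform. Process. Lett.}, 73:17--21, 2000.

\bibitem{BCKO} M.~de~Berg, O.~Cheong, M.~van~Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.

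\bibitem{BNSWW} M.~de~Berg, F.~van~Nijnatten, R.~Sitters, G.~J.~Woeginger, and A.~Wolff.
The traveling salesman problem under squared Euclidean distances.
In \emph{Proc. STACS}, pages 239--250, 2010. arXiv:1001.0236.

\bibitem{BHKSU} H.-J.~B\"ockenhauer, J.~Hromkovi\v{c}, R.~Klasing, S.~Seibert, and W.~Unger.
Towards the notion of stability of approximation for hard optimization tasks and the
traveling salesman problem. \emph{Theoret. Comput. Sci.}, 285(1):3--24, 2002.

\bibitem{BDDFLP} H.~L.~Bodlaender, P.~G.~Drange, M.~S.~Dregi, F.~V.~Fomin, D.~Lokshtanov,
and M.~Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth.
\emph{SIAM J. Comput.}, 45(2):317--378, 2016.

\bibitem{BGHI} N.~Bonichon, C.~Gavoille, N.~Hanusse, and D.~Ilcinkas.
Connections between theta-graphs, Delaunay triangulations, and orthogonal surfaces.
In \emph{Proc. WG}, pages 266--278, 2010.

\bibitem{Chew} L.~P.~Chew.
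There are planar graphs almost as good as the complete graph.
\emph{J. Comput. System Sci.}, 39(2):205--219, 1989.

\bibitem{Clarkson} K.~L.~Clarkson.
Approximation algorithms for shortest path motion planning.
In \emph{Proc. STOC}, pages 56--65, 1987.

\bibitem{DHM} E.~D.~Demaine, M.~Hajiaghayi, and B.~Mohar.
Approximation algorithms via contraction decomposition.
\emph{Combinatorica}, 30(5):533--552, 2010.

\bibitem{FLLN} S.~Funke, S.~Laue, Z.~Lotker, and R.~Naujoks.
Power assignment problems in wireless communication.
In \emph{Proc. DCOSS}, 2008. arXiv:cs/0612121.

\bibitem{IPS} A.~Itai, C.~H.~Papadimitriou, and J.~L.~Szwarcfiter.
Hamilton paths in grid graphs. \emph{SIAM J. Comput.}, 11(4):676--686, 1982.

\bibitem{KG} J.~M.~Keil and C.~A.~Gutwin.
Classes of graphs which approximate the complete Euclidean graph.
\emph{Discrete Comput. Geom.}, 7:13--28, 1992.

\bibitem{KM} S.~Kisfaludi-Bak and D.~Marx.
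Approximation schemes for Subset TSP and Steiner Tree on geometric intersection graphs.
arXiv:2603.26397, 2026.

\bibitem{Klein} P.~N.~Klein.
A linear-time approximation scheme for TSP in undirected planar graphs with
edge-weights. \emph{SIAM J. Comput.}, 37(6):1926--1952, 2008.

\bibitem{Lee} D.~T.~Lee.
On $k$-nearest neighbor Voronoi diagrams in the plane.
\emph{IEEE Trans. Comput.}, 31(6):478--487, 1982.

\bibitem{Mitchell} J.~S.~B.~Mitchell.
Guillotine subdivisions approximate polygonal subdivisions: a simple polynomial-time
approximation scheme for geometric TSP, $k$-MST, and related problems.
\emph{SIAM J. Comput.}, 28(4):1298--1309, 1999.

\bibitem{Moemke} T.~M\"omke.
An improved approximation algorithm for the traveling salesman problem with relaxed
triangle inequality. \emph{Inform. Process. Lett.}, 115(11):866--871, 2015.

\bibitem{RS} S.~B.~Rao and W.~D.~Smith.
Approximating geometrical graphs via ``spanners'' and ``banyans''.
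In \emph{Proc. STOC}, pages 540--550, 1998.

\end{thebibliography}

\end{document}
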